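# Threshold singularities of the spectral shift function for periodic operators on $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral shift function for decaying perturbations of an arbitrary periodic operator on $\mathbb Z^d$ with analytic symbol, near an arbitrary energy that is not a flat band. Nothing is assumed about the critical points or the crossings of the bands. We find the critical decay rate that separates bounded from unbounded behaviour, and we compute the order of the singularity for every power-like trace class potential. When this order is positive, we obtain the main asymptotic term for all decay rates outside a countable set, and deduce a generalized Levinson formula at band edges. The proofs combine resolution of singularities with a Weyl law for measures carried by surfaces that move with the energy.

## 1. Introduction and main results

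Let $h$ be a real-analytic function on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with values in the Hermitian $N\times N$ matrices. Let $H_0$ be the operator on $\ell^2(\mathbb Z^d;\mathbb C^N)$ that the Fourier transform turns into multiplication by $h$. Every self-adjoint periodic operator of finite range on a $\mathbb Z^d$-periodic graph has this form. We perturb $H_0$ by a Hermitian matrix-valued potential $V$ such that, for some $\alpha>0$,
$$\sum_{x\in\mathbb Z^d}\langle x\rangle^{\alpha}|V(x)|<\infty .\tag{1.1}$$
The spectral shift function (SSF) is the function $\xi(\cdot\,;H_0+V,H_0)\in L^1(\mathbb R)$ determined by
$$\log\det\big(1+V(H_0-z)^{-1}\big)=\int_{\mathbb R}\frac{\xi(\lambda;H_0+V,H_0)}{\lambda-z}\,d\lambda,\qquad \operatorname{Im}z>0 .$$
It counts eigenvalues in the gaps of $H_0$, and it is the scattering phase inside the bands [Ya]. For $V\ge0$ we write $H_\pm=H_0\pm V$ and $\xi_\pm=\xi(\cdot\,;H_\pm,H_0)$, so that $\xi_-\le0\le\xi_+$.

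The behaviour of the SSF at thresholds has so far been studied model by model. For a Dirac-type operator on $\mathbb Z^2$, Miranda, Parra and Raikov [MPR] proved that it is bounded at the elliptic and hyperbolic thresholds, and found its asymptotics at the flat band; see also [MP]. For the three-dimensional Landau Hamiltonian, Fernández and Raikov [FR] found unbounded singularities and a generalized Levinson formula; see [BLM] for potentials of variable sign. For general periodic operators there are results on the resolvent, with exponential weights [Ge] or under Morse-type hypotheses [BFS]. Eigenvalue estimates for kinetic energies that vanish on a smooth hypersurface are given in [CuM].

We ask, for an arbitrary $h$, which thresholds make the SSF singular and what the singularity is. The bands may cross in any way, and their critical sets may be degenerate, non-isolated or singular. To our knowledge, these questions have not been answered before in this generality.

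### 1.1. Main results

Fix an energy $E$ that is not an eigenvalue of $H_0$, that is, $\det(h-E)\not\equiv0$. For $\lambda\ne E$ close to $E$, let $\mu_\lambda=\delta(h(k)-\lambda)\,dk$ be the matrix-valued Fermi measure on $\mathbb T^d$; see (2.2). Define
$$\Sigma=\{k\in\mathbb T^d:\ \text{there is no neighbourhood of $k$ in which $\mu_\lambda$ converges weakly as }\lambda\to E\}.$$
Set $\gamma_c=\infty$ if $\Sigma$ is infinite. Otherwise, with $\operatorname{dist}(k,\emptyset)=1$, set
$$\gamma_c=d+\inf\Big\{\alpha>0:\ \limsup_{\lambda\to E}\int\operatorname{dist}(k,\Sigma)^\alpha\,d\operatorname{tr}\mu_\lambda(k)<\infty\Big\}.\tag{1.2}$$

**Theorem 1.1.** *If $\Sigma$ is finite, then $\gamma_c$ is a rational number. In all cases the following hold.*

1. *If $V$, of any sign, satisfies (1.1) with $\alpha>\gamma_c-d$, then $\xi(\cdot\,;H_0+V,H_0)$ is bounded near $E$. This applies if $|V|\lesssim\langle x\rangle^{-\gamma}$ with $\gamma>\gamma_c$.*
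2. *If $V\asymp\langle x\rangle^{-\gamma}$ with $d<\gamma<\gamma_c$, then at least one of $\xi_\pm$ is unbounded near $E$. If $\Sigma$ is infinite, this is true whenever $V(x)>0$ for all $x$, however fast $V$ decays.*

In Section 2 we read off, from a resolution of singularities, a finite set $\mathcal M$ of triples $(m,u,v)$ with $m\in\{1,\dots,d\}$ and rational $u\ge0$, $v>0$. Informally, a triple describes a piece of the set $\{k:\operatorname{dist}(E,\operatorname{spec}h(k))\le t\}$ with $m$-dimensional size $t^u$ and volume $t^v$. For $\gamma>d$ put
$$\theta_m=\frac m{\gamma-d+m},\qquad a=a(\gamma)=\max\Big\{0,\ \max_{(m,u,v)\in\mathcal M}\big[\theta_m(1-v)-(1-\theta_m)u\big]\Big\}.\tag{1.3}$$

**Theorem 1.2.** *Let $V\asymp\langle x\rangle^{-\gamma}$ with $\gamma>d$. Then*
$$\xi_\pm(\lambda)=O\big(|\lambda-E|^{-a}\,\big|\log|\lambda-E|\big|^{d+1}\big),\qquad\lambda\to E .$$
*If $a>0$, then $\limsup_{\lambda\to E}|\lambda-E|^a\big(\xi_+(\lambda)-\xi_-(\lambda)\big)>0$.*

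In particular, $a$ does not depend on the resolution. Our third theorem gives the main asymptotic term for potentials $V\ge 0$ satisfying
$$V(x)=|x|^{-\gamma}\big(\Gamma(x/|x|)+o(1)\big),\qquad|x|\to\infty,\tag{1.4}$$
where $\Gamma$ is continuous and positive definite.

**Theorem 1.3.** *There is a set $\mathcal E\subset(d,\infty)$, depending only on $h$ and $E$ and having at most finitely many accumulation points, with the following property. Let $\gamma\in(d,\infty)\setminus\mathcal E$ and $a(\gamma)>0$. Then a single triple $(m,u,v)$ attains the maximum in (1.3); put $\theta=\theta_m$. There is $b\ge0$ such that, with $\mathcal N(t)=t^{-a}|\log t|^b$, every $V\geq0$ satisfying (1.4) obeys, as $t\downarrow0$,*
$$\frac{\xi_+(E-t)}{\mathcal N(t)}\to\mathcal C\sin\pi\varphi,\qquad\quad\frac{\xi_+(E+t)}{\mathcal N(t)}\to\mathcal C\sin\pi(\varphi+a),$$
$$\frac{\xi_-(E-t)}{\mathcal N(t)}\to-\mathcal C\sin\pi(\theta-\varphi),\qquad\frac{\xi_-(E+t)}{\mathcal N(t)}\to-\mathcal C\sin\pi(\theta-\varphi-a),$$
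*for some $\mathcal C>0$ and $\varphi\in[0,\theta-a]$.*

**Corollary 1.4** (Generalized Levinson formula). *Assume in addition that $[E-t_1,E)$ lies in a gap of $H_0$ for some $t_1>0$. Then $\varphi=0$. The number of eigenvalues of $H_-$ in $(E-t_1,E-t)$ is asymptotic to $\mathcal C\sin(\pi\theta)\,\mathcal N(t)$, and*
$$\lim_{t\downarrow0}\frac{\xi_-(E+t)}{\xi_-(E-t)}=\frac{\sin\pi(\theta-a)}{\sin\pi\theta}.$$

**Remark 1.5.** For the operator of [MPR], at every energy other than the flat band, $\Sigma$ is finite and $\|\mu_\lambda\|$ grows at most logarithmically. Hence $\gamma_c=2$, and Theorem 1.1 contains [MPR, Theorem 1.1]. Boundedness can fail for very simple operators. For the body-centred cubic lattice, $h=\prod_{j=1}^3\cos2\pi k_j$, the set $\Sigma$ at $E=0$ contains the lines on which two cosines vanish.

**Remark 1.6.** Suppose that a simple band, minus $E$, equals in analytic coordinates a polynomial $P$ with an isolated critical point and $P(s^{w_1}k_1,\dots,s^{w_d}k_d)=sP(k)$, where $0<w_1\le\dots\le w_d$. Weighted polar coordinates serve as the charts of Section 2, and give the triples $(m,\,w_1+\dots+w_m,\,w_1+\dots+w_d)$. Directions along a critical manifold have weight zero. For $d=2$ one finds the following, with $a$ and $\theta$ given for $2<\gamma<\gamma_c$.

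| Local form of the band | $\gamma_c$ | $a$ | $\theta$ |
|---|---|---|---|
| $k_1^2\pm k_2^2$ | $2$ | – | – |
| $k_1^2\pm k_2^p$, $p\ge3$ | $1+\frac p2$ | $\frac1{2(\gamma-1)}-\frac1p$ | $\frac1{\gamma-1}$ |
| $k_1^3-3k_1k_2^2$ | $3$ | $\frac2\gamma-\frac23$ | $\frac2\gamma$ |
| $k_1^2$ along a closed curve | $\infty$ | $\frac1{2(\gamma-1)}$ | $\frac1{\gamma-1}$ |

In the last row the Levinson ratio is $1/(2\cos\frac{\pi\theta}2)$, which is the form found in [FR].

**Remark 1.7.** We do not treat the borderline $\gamma=\gamma_c$. We also do not find the main term when $\gamma\in\mathcal E$, or when $\Sigma$ is infinite and $a=0$. In the last case the SSF diverges, at most like a power of the logarithm.

**Remark 1.8.** Several ideas are borrowed. We start from Pushnitski's representation [Pu], and the removal of a finite rank operator at critical points comes from [MPR]. Reading exponents off a resolution is classical for oscillatory integrals [AGV]. Lemma 4.1 is a form of the piecewise polynomial approximation of Birman and Solomyak [BS], and (4.1) is Vitushkin's inequality [YC]. Weyl laws for measures on a fixed surface are due to Rozenblum and Tashchiyan [RT]. Here the surfaces move, degenerate and collide as $\lambda\to E$.

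### 1.2. Notations and structure of the article

From now on $E=0$, $t>0$ is small, and $L=|\log t|$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The letter $c$ denotes small positive constants. The total variation of a matrix measure $\sigma$ is $\|\sigma\|$, and $\mathcal H^m$ is Hausdorff measure. We identify $\mathbb T^d$ with $[0,1)^d$, and measure distances on the torus.

*Subanalytic* means globally subanalytic, and *definable* means definable in the o-minimal structure $\mathbb R_{\rm an,exp}$. A function is *constructible* if it is a sum of products of subanalytic functions and logarithms of positive subanalytic functions. Such functions are definable. For objects depending on $t$, these words refer to the joint dependence on $t$ and the other variables.

We use the following standard facts [DM, YC]. Definable choice and $C^2$ cell decomposition hold in both the subanalytic and the definable category. In a definable family there are uniform bounds for the number of connected components, for the number of monotonicity intervals of functions of one variable, and for the $\mathcal H^m$-measure of sets of dimension $\le m$ in a fixed ball.

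Section 2 puts $H_0$ in a normal form, and Section 3 recalls the representation of the SSF. Section 4 contains the basic estimates. Theorems 1.1 and 1.2 are proved in Section 5. Section 6 establishes the Weyl law, which is used in Section 7 to prove Theorem 1.3.

## 2. Analysis of the unperturbed operator $H_0$

A *chart* consists of the following data:

- analytic maps $\Phi$ and $\psi$ from a neighbourhood of $[0,1]^d$ to $\mathbb R^d$ and to the unit sphere of $\mathbb C^N$, respectively;
- a function $\chi\ge0$ on $[0,\infty)^d$, supported in $[0,1)^d$, with $\chi(0)>0$;
- a multi-index $\nu\ne0$ and a real number $\varsigma\ne0$.

Let $\kappa_m$ be the largest multi-index such that $y^{\kappa_m}$ divides all $m\times m$ minors of the matrix $(y_j\partial_j\Phi_i)$, and let $\kappa_0=0$. Every entry of $\kappa_d$ is at least $1$. We write $dy/y=\prod_j dy_j/y_j$.

**Proposition 2.1.** *There are $t_0>0$ and finitely many charts such that, for every bounded Borel function $f$ supported in $(-t_0,t_0)$,*
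$$f(h(k))\,dk=\sum_{\rm charts}\Phi_*\Big[f(\varsigma y^\nu)\,\psi\psi^*\,\chi\,y^{\kappa_d}\,\frac{dy}y\Big].\tag{2.1}$$
*The functions $\chi$ can be chosen either smooth, or Lipschitz and subanalytic. One can also arrange that a given nonzero analytic function on $\mathbb T^d$ becomes a monomial times a unit in each chart.*

*Proof.* Let $\Delta$ be the first generalized discriminant of the characteristic polynomial of $h$ that is not identically zero. By Hironaka's theorem [BM] there is an analytic map $\Phi$ from a compact manifold onto $\mathbb T^d$, an isomorphism off null sets, such that $\Delta$, $\det h$, the given function and the Jacobian are, locally and simultaneously, monomials times units.

An analytic Hermitian matrix whose $\Delta$ is a monomial times a unit is locally diagonalized by an analytic unitary matrix [PR]. The eigenvalues of $h\circ\Phi$ divide $\det h\circ\Phi$, so each is a monomial times a unit. If the monomial is not constant, we absorb the unit into one coordinate. Otherwise the eigenvalue is locally bounded away from zero, and does not contribute for small $t_0$.

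Cover the manifold by finitely many such small neighbourhoods. Take a partition of unity whose members are positive at their centres. Splitting into orthants, rescaling, and including the unit of the Jacobian in $\chi$ gives (2.1). ∎

A *face* is a chart together with an index $j$ such that $\nu_j>0$. The set in (1.3) is
$$\mathcal M=\big\{(m,\ \kappa_{m,j}/\nu_j,\ \kappa_{d,j}/\nu_j):\ 1\le m\le d,\ j\text{ a face}\big\}.$$

Define the measure $\omega_\tau$ on $\{y^\nu=\tau\}$ by $dy/y=d\omega_\tau\,d\tau/\tau$. Then (2.1) reads $f(h(k))\,dk=\int f(\lambda)\mu_\lambda\,d\lambda$, with
$$\mu_\lambda=\sum_{\text{charts},\ \lambda/\varsigma>0}|\varsigma|^{-1}\,\Phi_*\big[\psi\psi^*\chi\,y^{\kappa_d-\nu}\,\omega_{\lambda/\varsigma}\big].\tag{2.2}$$

**Lemma 2.2.** *Let $q\in\mathbb R^d$ satisfy $q_j>0$ whenever $\nu_j=0$. Let $F$ be a Hölder function on $[0,\infty)^d$, supported in $[0,1)^d$, with values in a Banach space. Put $I(\tau)=\int Fy^q\,d\omega_\tau$.*

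1. *If $q\ge0$ and at most one entry of $q$ is zero, then $I$ extends to a Hölder function on $[0,\infty)$. If no entry is zero, then $I(0)=0$.*
2. *Suppose that one entry of $q$ is negative, or that two entries are zero. If $F\ge0$ is positive at a point where the corresponding coordinates vanish, then $I(\tau)\to\infty$ as $\tau\downarrow0$.*

*Proof.* For (1), number the coordinates $y=(y_1,y')$ so that $\nu_1>0$ and $q_j>0$ for $j\ge2$. Then
$$I(\tau)=\frac1{\nu_1}\int F(y)\,y^q\,\frac{dy'}{y'},\qquad y_1=(\tau/y'^{\,\nu'})^{1/\nu_1}.$$
The function $y_1^{q_1}F$ is Hölder of every small order $\delta$. Changing $\tau$ to $\tilde\tau$ changes it by $O\big((|\tau-\tilde\tau|/y'^{\,\nu'})^{\delta/\nu_1}\big)$. This is integrable against $y'^{\,q'}dy'/y'$ for small $\delta$. If $q_1>0$, dominated convergence gives $I(0)=0$.

For (2), restrict the other coordinates to a suitable compact box on which they are positive. This gives $I(\tau)\gtrsim\tau^{q_j/\nu_j}$ in the first case and $I(\tau)\gtrsim|\log\tau|$ in the second. ∎

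## 3. SSF representation

Let $V\ge0$ and $W=V^{1/2}$. Define $e(k):\mathbb C^N\to\ell^2(\mathbb Z^d;\mathbb C^N)$ by $(e(k)\zeta)(x)=e^{2\pi ik\cdot x}W(x)\zeta$. For a matrix measure $\sigma$ on $\mathbb T^d$ put
$$T[\sigma]=\int e(k)\,d\sigma(k)\,e(k)^*.$$
Then
$$K(z):=W(H_0-z)^{-1}W=T[G_z],\qquad G_z=(h(k)-z)^{-1}dk .$$

By (1.1), $e$ is Hölder in the Hilbert–Schmidt norm. Lemma 2.2 with $q=\kappa_d$ shows that $\lambda T[\mu_\lambda]$ is Hölder on $(-t_0,t_0)$ in the trace norm. Up to a function analytic near $0$, its Cauchy transform is $zK(z)$. By Privalov's theorem, $zK(z)$ is Hölder up to the real axis near $0$. Hence $K(\lambda+i0)$ exists for small $\lambda\ne0$, and there is an integer $M\geq 2$ such that
$$\|K(\lambda+i0)-K(\lambda+it^M)\|_1\lesssim1,\qquad t\le|\lambda|\le2t.\tag{3.1}$$

Let $n_\pm(r;A)$ count the eigenvalues of $\pm A$ above $r$, and let $n_*(r;K)$ count the singular values $s_j(K)$ above $r$. For a trace class operator $K$ define
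$$\mathcal F_\pm(K)=\frac1\pi\int_{\mathbb R}n_\mp(1;\operatorname{Re}K+s\operatorname{Im}K)\frac{ds}{1+s^2},$$
$$[\![K]\!]=\sum_j\min(1,s_j(K))=\min_F\big(\operatorname{rank}F+\|K-F\|_1\big).$$
The functional $[\![\cdot]\!]$ is subadditive. By [Pu], for almost every $\lambda$,
$$\xi_\pm(\lambda)=\pm\mathcal F_\pm(K(\lambda+i0)).\tag{3.2}$$
Pointwise statements about $\xi_\pm$ refer to this representative.

**Lemma 3.1.** *Let $\mathcal F$ be $\mathcal F_+$, $\mathcal F_-$ or $[\![\cdot]\!]$. For every $\delta>0$,*
$$\mathcal F(K+K')\le\mathcal F((1+\delta)K)+C_\delta[\![K']\!].\tag{3.3}$$
*Moreover, $\mathcal F_+(K)+\mathcal F_-(K)\gtrsim[\![\operatorname{Im}K]\!]+n_*(2;K)$.*

*Proof.* For self-adjoint $B$ we have $\int_0^\infty n_*(1;sB)(1+s^2)^{-1}ds=\operatorname{Tr}\arctan|B|\asymp[\![B]\!]$. To get (3.3), split $K'$ optimally into a finite rank part and a trace class part, and use Weyl's inequalities. For the second claim write $K=A+iB$. By Weyl's inequalities, $n_*(1;A+sB)+n_*(1;A-sB)$ dominates both $n_*(1;A)$ and $n_*(1;sB)$. ∎

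We also need (3.2) off the real axis. Let $\Omega$ be multiplication by the variable in the $L^2$ space of the Cauchy law of width $t$, and let $P_1$ be the projection onto constants. For the operator $H_0\otimes1+1\otimes\Omega$ and the perturbation $V\otimes P_1$, the function $K(z)$ is replaced by $K(z+it)$. So (3.2) shows that $\pm\mathcal F_\pm(K(\lambda+it))$ is the Poisson integral of $\xi_\pm$ for almost every $\lambda$. By (3.3) and continuity this holds for every $\lambda$. Therefore
$$\mathcal P(t):=\frac1\pi\int\frac{t\,(\xi_+-\xi_-)(\lambda)}{\lambda^2+t^2}\,d\lambda\ \gtrsim\ [\![\operatorname{Im}K(it)]\!]+n_*(2;K(it)).\tag{3.4}$$

## 4. Preliminary estimates

In this section $|V|\lesssim\langle x\rangle^{-\gamma}$ with $\gamma>d$. Let $\operatorname{cov}(X,\ell)$ be the least number of balls of radius $\ell$ that cover $X$.

**Lemma 4.1.** *There is $\delta=\delta(\gamma,d)>0$ with the following property. Let $\sigma$ be carried by $X$, let $\ell>0$, and let $\rho$ be a Borel map that moves points by at most $r\le\ell$. Then*
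$$[\![T[\sigma]]\!]\lesssim\operatorname{cov}(X,\ell)+\ell^{\gamma-d}\|\sigma\|,\qquad[\![T[\sigma-\rho_*\sigma]]\!]\lesssim\operatorname{cov}(X,\ell)+(r/\ell)^\delta\ell^{\gamma-d}\|\sigma\|.$$

*Proof.* Fix an integer $p$ and $\delta\in(0,1]$ with $2\delta<\gamma-d<2p-2$. Consider the derivatives of order $<p$ of $1_{|x|\le1/\ell}\,e(k)$ at the centres of the covering balls. Let $\Pi$ project onto the span of their ranges, so that $\operatorname{rank}\Pi\lesssim\operatorname{cov}(X,\ell)$. Put $\tilde e=(1-\Pi)e$. For $k\in X$, Taylor's formula gives
$$\|\tilde e(k)\|_2^2\lesssim\sum_x\langle x\rangle^{-\gamma}\min(1,\ell|x|)^{2p}\lesssim\ell^{\gamma-d},$$
$$\|\tilde e(k)-\tilde e(\rho(k))\|_2^2\lesssim\sum_x\langle x\rangle^{-\gamma}\min(1,\ell|x|)^{2p-2}(r|x|)^{2\delta}\lesssim(r/\ell)^{2\delta}\ell^{\gamma-d}.$$
These bound the trace norms of the two operators compressed by $1-\Pi$. The compression is a perturbation of rank at most $2\operatorname{rank}\Pi$. ∎

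For $I\subset\{1,\dots,d\}$ let $p_I$ be the coordinate projection. Put $A_m(X)=\max_{|I|=m}|p_IX|$ and $A_0=1$, where $|\cdot|$ is Lebesgue measure. Recall that $\theta_0=0$.

**Lemma 4.2.** *Uniformly for $X$ in a definable family, and for $\sigma$ carried by $X$,*
$$\operatorname{cov}(X,\ell)\lesssim\sum_{m=0}^dA_m(X)\,\ell^{-m},\tag{4.1}$$
$$[\![T[\sigma]]\!]\lesssim\sum_{m=0}^dA_m(X)^{1-\theta_m}\|\sigma\|^{\theta_m}.\tag{4.2}$$
*If $Y=\prod_j[\bar y_j/2,\bar y_j]$ is a box in a chart, then $A_m(\Phi(Y))\lesssim\bar y^{\kappa_m}$.*

*Proof.* Take a grid of side $\ell$. In each closed cube that meets $X$, choose a face of least dimension that meets $X$. This face contains a whole component of the intersection of $X$ with the plane it spans. Each plane carries boundedly many components, and each component serves at most $2^d$ cubes. On average over translations of the grid, $|p_IX|\ell^{-|I|}$ grid planes $\{p_Ik=\text{const}\}$ meet $X$. This proves (4.1).

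For (4.2), use Lemma 4.1 with $\ell=\max_m(A_m(X)/\|\sigma\|)^{1/(\gamma-d+m)}$.

For the last claim, rescale $Y$ to $[1/2,1]^d$. By definable choice, $p_I\Phi(Y)$ is the image of a subset of dimension $\le m=|I|$, which has bounded $\mathcal H^m$-measure. The $m$-dimensional Jacobian of the rescaled map is $O(\bar y^{\kappa_m})$. The area formula concludes the proof. ∎

## 5. Proofs of the main results on boundedness and order

### 5.1. Proof of Theorem 1.2

*Upper bound.* Let $t\le|z|\le3t$ and $\operatorname{Im}z\ge t^M$. By (2.1), up to a measure of bounded total variation,
$$G_z=\sum_{\rm charts}\Phi_*\Big[\frac{\psi\psi^*\chi\,y^{\kappa_d}}{\varsigma y^\nu-z}\,\frac{dy}y\Big].\tag{5.1}$$
The region where some $y_j<t^M$ also contributes bounded total variation. The rest is covered by $O(L^d)$ dyadic boxes. The box with corner $\bar y$ contributes total variation $\lesssim L\bar y^{\kappa_d}/(\bar y^\nu+t)$. By Lemma 4.2, its contribution to $[\![K(z)]\!]$ is at most
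$$CL\sum_{m=0}^dB_m,\qquad B_m=\frac{\bar y^{(1-\theta_m)\kappa_m+\theta_m\kappa_d}}{(\bar y^\nu+t)^{\theta_m}}.\tag{5.2}$$
Let $a_m$ be the maximum (1.3) restricted to triples with first entry $m$, and let $a_0=0$. Then $(1-\theta_m)\kappa_m+\theta_m\kappa_d\ge(\theta_m-a_m)\nu\ge0$, so $B_m\le t^{-a_m}$. Hence $[\![K(z)]\!]\lesssim L^{d+1}t^{-a}$. Now (3.1), (3.2) and (3.3) give the upper bound.

*Lower bound.* Let $a>0$. Take a face, say $j=1$, that gives a maximizing triple $(m,u,v)$. Put $u_i=\kappa_{i,1}/\nu_1$ and
$$\ell=t^\beta,\qquad\beta=\frac{1-v+u}{\gamma-d+m}>0 .$$
Then
$$t^u\ell^{-m}=t^{v-1}\ell^{\gamma-d}=t^{-a},\qquad t^{u_i}\ell^{-i}\le t^{-a_i}\quad(0\le i\le d).\tag{5.3}$$
The inequality holds because $(t^{u_i}\ell^{-i})^{1-\theta_i}(t^{v-1}\ell^{\gamma-d})^{\theta_i}$ does not depend on $\ell$ and is at most $t^{-a_i}$.

Choose a small closed cube $Y'\subset(0,1)^{d-1}$ near $0$ with the following properties. Near $\{0\}\times Y'$ we have $\chi>0$ and $|\psi^*\psi(0)|\ge\frac12$, and some $m\times m$ minor of $(y_j\partial_j\Phi_i)$ has modulus $\asymp y_1^{\kappa_{m,1}}$. Let $\mathbb P$ be the image under $\Phi$ of the uniform probability on $[t^{1/\nu_1},2t^{1/\nu_1}]\times Y'$.

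Cut $\mathbb T^d$ into cubes $Q$ of side $\ell'\in[A\ell,2A\ell]$, where $A\ge1$. By Lemma 4.2 and (5.3), at most $Ct^{-a}$ cubes meet the support of $\mathbb P$, with $C$ independent of $A$. Also $\mathbb P(Q)\lesssim\ell'^mt^{-u}\lesssim A^mt^a$. To see this, freeze the variables not involved in the minor and change variables, the multiplicity being bounded. The cubes with $\mathbb P(Q)\ge t^a/(2C)$ carry at least half of the mass. So there are at least $c_At^{-a}$ of them with disjoint doubles.

For these cubes let $\phi_Q$ be rescaled copies of one bump function, equal to $1$ on $Q$ and supported in the double of $Q$. Let $f$ be such that $Wf$ has Fourier transform $\sum c_Q\phi_Q\psi(0)$. Interpolating between integer Sobolev norms gives $\|f\|^2\lesssim\ell'^{d-\gamma}\sum|c_Q|^2$. By (2.1),
$$\langle\operatorname{Im}K(it)f,f\rangle\gtrsim t^{v-1}t^a\sum|c_Q|^2=\ell^{d-\gamma}\sum|c_Q|^2\gtrsim A^{\gamma-d}\|f\|^2 .$$
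Taking $A$ large, we obtain
$$[\![\operatorname{Im}K(it)]\!]\ge n_+(1;\operatorname{Im}K(it))\gtrsim t^{-a}.\tag{5.4}$$
If $\xi_+-\xi_-$ were $o(|\lambda|^{-a})$, then $\mathcal P(t)$ would be $o(t^{-a})$, since $0<a<1$. This contradicts (3.4). ∎

### 5.2. Proof of Theorem 1.1 when $\Sigma$ is finite

Put
$$\mathsf d(k)^2=\prod_{k^0\in\Sigma}\sum_i\sin^2\pi(k_i-k_i^0),$$
so that $\mathsf d\asymp\operatorname{dist}(\cdot,\Sigma)$. Choose the charts so that $\mathsf d\circ\Phi=y^r\cdot\text{unit}$.

In a chart, take a point near $0$ whose vanishing coordinates are exactly those with $r_j=0$. Its image is not in $\Sigma$, so $\mu_\lambda$ has bounded mass near that image. By Lemma 2.2(2), the entries of $\kappa_d-\nu$ with $r_j=0$ are nonnegative, and at most one of them is zero. Set
$$\alpha_c=\max\Big\{0,\ \max_{\text{charts},\ r_j>0}\frac{\nu_j-\kappa_{d,j}}{r_j}\Big\}.$$
For $\alpha>\alpha_c$, the vector $q=\kappa_d-\nu+\alpha r$ satisfies Lemma 2.2(1) in every chart. For $0<\alpha<\alpha_c$ it has a negative entry in some chart. Hence $\gamma_c=d+\alpha_c$, which is rational.

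*Proof of (1).* By the monotonicity of the SSF it suffices to treat $\xi_\pm$ for $V\ge0$. Let (1.1) hold with an exponent $\alpha'>\alpha_c$ such that $\alpha'/2\notin\mathbb Z$, and fix $\alpha\in(\alpha_c,\alpha')$. Then $e$ is of class $C^{\alpha'/2}$ in the Hilbert–Schmidt norm. Let $\Pi$ project onto the span of the ranges of its derivatives of order $<\alpha'/2$ at the points of $\Sigma$. The function $\tilde e=(1-\Pi)e$ is Hölder and $O(\mathsf d^{\alpha'/2})$. So $\mathsf d^{-\alpha/2}\tilde e$ is Hölder and vanishes on $\Sigma$.

By Lemma 2.2(1), the operator $(1-\Pi)T[\mu_\lambda](1-\Pi)$ is Hölder in the trace norm on each side of $0$, up to $0$. The two limits agree. Indeed, the measures $\mathsf d^\alpha\mu_\lambda$ are bounded and converge weakly off $\Sigma$, and they are integrated against a continuous function that vanishes on $\Sigma$. By Privalov's theorem, $(1-\Pi)K(\lambda+i0)(1-\Pi)$ is bounded in the trace norm. Since $\Pi$ has finite rank, $[\![K(\lambda+i0)]\!]$ is bounded, and so are $\xi_\pm$.

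*Proof of (2).* If $d<\gamma<\gamma_c$, some face has $r_j>0$ and $\nu_j-\kappa_{d,j}>(\gamma-d)r_j$. The map $\Phi$ sends $\{y_j=0\}$ to a point $k^0\in\Sigma$, and $\Phi-k^0$ vanishes there to order exactly $r_j$. The same is true of $y_j\partial_j\Phi$, so $\kappa_{1,j}\le r_j$. The triple with $m=1$ gives
$$a\ge\frac{\nu_j-\kappa_{d,j}-(\gamma-d)r_j}{\nu_j(\gamma-d+1)}>0,$$
and Theorem 1.2 applies. ∎

### 5.3. Proof of Theorem 1.1 when $\Sigma$ is infinite

Take $\chi$ smooth. Against smooth test functions, the integrals in (2.2) have the classical asymptotic expansions in rational powers of $|\lambda|$ times nonnegative integer powers of $\log|\lambda|$, with distributions as coefficients [AGV, Ch. 7]. Taking Cauchy transforms gives, in the sense of distributions,
$$G_{it}=\sum_l\vartheta_l(t)\,U_l+O(1).$$
The sum is finite, and the $\vartheta_l$ are distinct functions $t^{-p}L^q$ that tend to infinity.

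The supports of the $U_l$ cover $\Sigma$. To see this, let $\phi$ be smooth and supported away from them, and put $b_\phi(\lambda)=\int\phi^*d\mu_\lambda\,\phi\ge0$. The Cauchy transform of $b_\phi$ at $it$ is bounded. By its imaginary part, $b_\phi$ does not tend to infinity on either side of $0$. The expansion then gives $b_\phi(\pm t)=b_\pm+O(t^c)$. The real part is $(b_+-b_-)L+O(1)$, so $b_+=b_-$. By polarization, $\mu_\lambda$ converges weakly away from the supports.

So some $U_l$ has infinite support. Among these, take the one with the fastest growing $\vartheta_l$. Test functions with disjoint supports show that its sesquilinear form has infinite rank. By density, the rank is also infinite on trigonometric polynomials, and these are Fourier transforms of elements of the range of $W$. The faster terms have finite supports, so their forms have finite rank.

Compressing $K(it)$ to fixed finite-dimensional subspaces now shows that $n_*(2;K(it))\to\infty$. By (3.4), $\mathcal P(t)\to\infty$, so $\xi_+-\xi_-$ is unbounded near $0$. ∎

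## 6. Eigenvalue asymptotics for measures on moving surfaces

In this section $V(x)=|x|^{-\gamma}\Gamma(x/|x|)$ on $\mathbb R^d\setminus\{0\}$, with $\Gamma$ smooth and positive definite, and $V(0)=1$. We fix $m,u,v,a>0$ and $\ell=t^\beta$ as in (5.3), except that $u$ may vanish. We put $\theta=\theta_m$ and fix $c_0>0$.

A family of operators is *negligible* if its $[\![\cdot]\!]$ is $O(t^{-a+c})$ for some $c>0$. A family of measures $\sigma$ is negligible if $T[\sigma]$ is. A subanalytic family of sets $X=X_t$, carrying measures $\sigma=\sigma_t$, is *$\eta$-admissible* if
$$A_m(X)\lesssim t^{u-\eta},\qquad\|\sigma\|\lesssim t^{v-1-\eta},\qquad A_i(X)\,\ell^{-i}\lesssim t^{-a+c_0}\quad(i\ne m).\tag{6.1}$$
Put
$$\epsilon=t^{C_1\eta},\qquad\ell_1=\ell t^{-2\eta},\qquad\ell_2=\ell t^{-3\eta},\qquad R=\ell\epsilon^{-2}.$$
Here $C_1$ is a large constant depending only on $d$ and $\gamma$. We always take $\eta>0$ so small that $(2d+10)C_1\eta<\min(c_0,\beta)$.

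By (4.1), $\operatorname{cov}(X,\ell_1)\lesssim t^{-a+\eta}$. So (4.2), and Lemma 4.1 at the scale $\ell_1$, show that the following are negligible:

- **(N1)** the restriction of $\sigma$ to a definable set $Z\subset X$ with $A_m(Z)\lesssim\epsilon t^u$;
- **(N2)** any measure of total variation $\lesssim\epsilon t^{v-1}$ carried by the $\ell$-neighbourhood of $X$;
- **(N3)** the change in $\sigma$ caused by moving points by $O(\epsilon\ell)$.

A *sheet* is a subanalytic family of graphs of $C^2$ maps $f$ over open subsets of a coordinate $m$-plane, with $|\nabla f|\lesssim1$. Up to a set of lower dimension, a subanalytic family of dimension $\le m$ is a finite disjoint union of sheets. To see this, split it according to the projection $p_I$ with the largest Jacobian, and decompose into cells. We say that $\sigma$ *has density* $D$ if $D$ is constructible and $\sigma=D\mathcal H^m$ off a subanalytic set of dimension $<m$. Integrals over sheets are taken with respect to $\mathcal H^m$, and $\Lambda_k$ is the tangent plane at $k$.

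For an $m$-plane $\Lambda$, a matrix $D$, and $\mathcal F$ as in Lemma 3.1, put
$$V_\Lambda(x)=\int_{\Lambda^\perp}V(x+x')\,dx',\qquad\Psi(D,\Lambda)=\int_\Lambda\mathcal F\big(V_\Lambda(x)^{1/2}DV_\Lambda(x)^{1/2}\big)\,dx .$$
Since $V_\Lambda$ is homogeneous of degree $-m/\theta$, the function $\Psi$ is positively homogeneous of degree $\theta$ in $D$. For $\mathcal F=[\![\cdot]\!]$ we have $\Psi\asymp|D|^\theta$. These facts and (3.3) show that $\Psi$ is continuous.

**Proposition 6.1.** *Let $(X,\sigma)$ be $\eta$-admissible, let $\dim X\le m$, and let $\sigma$ have density $D$. Then, uniformly for $0<g\le1$,*
$$[\![gT[\sigma]]\!]\lesssim g^\theta\int_X|D|^\theta+t^{-a+c}.\tag{6.2}$$
*If the sheets of $X$ are at mutual distance $\gtrsim\ell/\epsilon$, then for each $g>0$*
$$\mathcal F(gT[\sigma])=g^\theta\int_X\Psi(D,\Lambda_k)+o\Big(t^{-a}+\int_X|D|^\theta\Big).\tag{6.3}$$

*Proof.* Put $D_0=t^{v-1-u}$, so that $D_0^\theta t^u=t^{-a}$. The lower-dimensional part is negligible by (N1). So is the part where $|D|>\epsilon^{-2}D_0$, which has area $\lesssim\epsilon t^u$ by Chebyshev's inequality. The part where $|D|<\epsilon^2D_0$ is negligible by (N2). Applying (4.2) to each of the $O(L)$ remaining sets $\{2^j\le|D|<2^{j+1}\}$ gives (6.2). For (6.3) we may take $g=1$.

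*Step 1: flattening.* Consider one sheet, the graph of $f$ over $U$. Let $U'$ be the interior of the set where $D$ is $C^1$ and
$$|D|\le\epsilon^{-2}D_0,\qquad|\nabla D|\le\epsilon^2D_0/R,\qquad|\nabla^2f|\le\epsilon\ell/R^2 .$$
A definable function bounded by $B$ on a subset of $U$ has variation $\lesssim B$ on each line parallel to an axis. So the integral of the modulus of its gradient is $\lesssim BA_{m-1}(X)$. By Chebyshev's inequality, the last two conditions remove a further set of measure $\lesssim\epsilon^{-6}\ell A_{m-1}(X)\lesssim\epsilon^{-6}t^{u+c_0}$.

Take a grid of side $R$. By (4.1), the cubes meeting $\partial U'$ have total measure
$$\lesssim R^m\sum_{i<m}A_i(X)R^{-i}\lesssim\epsilon^{-2m}t^{u+c_0}.$$
By (N1) we may therefore keep only the cubes contained in $U'$.

Over such a cube, the graph lies within $O(\epsilon\ell)$ of the parallelepiped $P$ tangent to it at the centre. Let $D_P$ and $\Lambda_P$ be the values of $D$ and $\Lambda_k$ at the centre. By (N2) and (N3), we may replace $\sigma$ by $\sum_PD_P\mathcal H^m|_P$. Moreover,
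$$\sum_P|P|\,\Psi(D_P,\Lambda_P)=\int_X\Psi(D,\Lambda_k)+o\Big(t^{-a}+\int_X|D|^\theta\Big).\tag{6.4}$$
Indeed, the discarded part contributes $\lesssim(\epsilon t^u)^{1-\theta}\|\sigma\|^\theta=o(t^{-a})$ by Hölder's inequality. On the rest, $\Lambda_k-\Lambda_P\to0$ uniformly, and $\int|D-D_P|^\theta\lesssim(\epsilon^2D_0)^\theta t^{u-\eta}=o(t^{-a})$.

*Step 2: decoupling.* Cut $W$ off smoothly near $0$. Convolve it with a real even function whose Fourier transform is smooth, supported in the unit ball, and equal to $1$ near $0$. The result $w_1$ differs from $W$ by $O(|x|^{-\infty})$ at infinity. Put $w(x)=\ell_2^{\gamma/2}w_1(\ell_2x)$. Then $\hat w$ is supported in the ball of radius $\ell_2$, and $\|w\|_{L^2}^2\lesssim\ell_2^{\gamma-d}$. For every $p$,
$$|W(x)-w(x)|\le C_p\langle x\rangle^{-\gamma/2}(1+\ell_2|x|)^{-p},\qquad x\in\mathbb Z^d.$$

Expand $e^{2\pi ik\cdot x}(W-w)(x)$ in $k$ to order $p$ on each ball of a cover of $X$ at the scale $\ell_1$. The remainder has $\ell^2$ norm $O((\ell_1/\ell_2)^p)=O(t^{p\eta})$. So replacing $W$ by $w$ changes the operator by a term of rank $\lesssim\operatorname{cov}(X,\ell_1)$ and, for large $p$, a term of bounded trace norm. This is negligible.

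Remove from each $P$ the part lying over a margin of width $2\ell_2$ of its cube. The total variation removed is $\lesssim(\ell_2/R)\,t^{v-1-\eta}\lesssim\epsilon t^{v-1}$. The cost in trace norm is $\lesssim\ell_2^{\gamma-d}\epsilon t^{v-1}$, which is negligible.

The $\ell_2$-neighbourhoods of the trimmed pieces are disjoint. In the Fourier representation the operator is therefore an orthogonal sum over $P$. Let $\mathcal L_P$ be the lattice generated by the edges of $P$. The neighbourhood of the trimmed piece embeds in the cylinder $\mathbb R^d/\mathcal L_P$. We transplant the summand there, and restore the margin at the same cost.

*Step 3: counting.* On the cylinder, Fourier series diagonalize the summand. Up to a zero operator it becomes
$$\bigoplus_{x\in\mathcal L_P^*}\tilde V(x)^{1/2}D_P\tilde V(x)^{1/2},\qquad\tilde V(x)=\int_{\Lambda_P^\perp}w(x+x')^2dx'.$$
The dual lattice $\mathcal L_P^*\subset\Lambda_P$ has density $|P|$ and cells of diameter $O(1/R)$.

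Summed over $P$, the points with $|x|\le1/\ell_1$ contribute $O(A_m(X)\ell_1^{-m})=o(t^{-a})$. The same holds for the corresponding parts of the integrals $|P|\Psi(D_P,\Lambda_P)$. For the other points, $\tilde V(x)=V_{\Lambda_P}(x'')+o(|x''|^{-m/\theta})$ uniformly for $x''$ in the cell of $x$.

Now $\mathcal F$ is additive on orthogonal sums. By (3.3) and homogeneity, its value on the whole sum is
$$\sum_P|P|\big(\Psi(D_P,\Lambda_P)+o(|D_P|^\theta)\big)+o(t^{-a}).$$
The same holds after multiplying the operator by $(1+\delta)^{\pm1}$. Hence (3.3) disposes of the negligible errors, and (6.4) gives (6.3). ∎

It remains to find the asymptotics of the integrals in (6.3).

**Lemma 6.2.** *Let $X$ be a finite union of sheets, let $D$ be constructible, and let $\mathsf r\ge0$ be subanalytic. Let $0<\theta<1$. Suppose that $I(t)=\int_{X_t}|D|^\theta$ is bounded by a power of $1/t$, and is not identically zero near $0$. Then:*

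1. *$I(t)\sim Ct^{-a'}L^{b'}$ for some $C>0$, $a'\in\mathbb R$ and $b'\ge0$.*
2. *$I(t)^{-1}\int_{X_t}\Psi(D,\Lambda_k)$ converges as $t\downarrow0$.*
3. *For $\beta$ outside a finite set that does not depend on $\theta$,*
$$\lim_{\eta\downarrow0}\limsup_{t\downarrow0}\ I(t)^{-1}\int_{\{t^{\beta+\eta}\le\mathsf r\le t^{\beta-\eta}\}}|D|^\theta=0 .$$

*Proof.* We use the rectilinearization theorem [ClM, Theorem 1.5]. Given finitely many subanalytic functions on an open subanalytic set, it splits the set, up to lower dimension, into finitely many disjoint pieces. Each piece is analytically diffeomorphic to $B\times(0,1)^p\ni(y',y)$, with $B$ bounded, open and connected. On it the Jacobian and each function is zero, or a Laurent monomial in $y$ times a unit. Here a unit is a nonvanishing analytic function near the closure.

Apply this in the variables $(t,p_Ik)$ of each sheet. The functions are $t$, $\mathsf r$, the area element, the entries of the projection onto $\Lambda_k$, and the subanalytic constituents of $D$. It suffices to treat one piece on which $D\not\equiv0$.

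Put $s_j=-\log y_j$. We have $t=y^\nu\cdot\text{unit}$ with $\nu\ge0$, and only pieces with $\nu\ne0$ reach small $t$. So $L=\nu\cdot s+O(1)$, and $\partial L/\partial s_j=\nu_j+O(y_j)$. The measure $\mathcal H^m$ is $y^q\cdot\text{unit}$ times the Leray measure $dy'\,ds/dL$. The plane $\Lambda_k$ extends continuously to the closure. Finally, $D=\sum_\alpha f_\alpha s^\alpha$ is a finite sum, in which each $f_\alpha$ is a Laurent monomial times a function analytic near the closure.

Call $(\alpha,r)$ a *term* if the coefficient of $y^r$ in $f_\alpha$ is not identically zero. For each $\alpha$ there are finitely many minimal $r$. Taylor's formula gives $|D|\lesssim\sum y^rs^\alpha$, summed over these. For a term put $q'=q+\theta r$. If $\nu_j=0$ then $q'_j>0$, since otherwise $I$ would not be locally integrable. Let
$$a'=\max_{\nu_j>0}(-q_j'/\nu_j),\qquad b'=|J|-1+\theta|\alpha_J|,$$
where $J$ is the set of indices attaining the maximum. Then $y^{q'}$ is $O(t^{-a'})$ times a factor that decays exponentially in each $s_j$ with $j\notin J$. So the term contributes $O(t^{-a'}L^{b'})$ to $I$. Its contribution from outside the region
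$$\mathcal R_J^\delta=\{s_j>\delta L\ \text{ for }j\in J,\quad s_j<1/\delta\ \text{ for }j\notin J\}$$
obeys the same bound for small $t$, with a constant that tends to $0$ with $\delta$.

Let now $(a',b')$ be the lexicographically largest pair. We only need to study the regions $\mathcal R^\delta_J$ of the terms $(\alpha^0,r^0)$ that attain it. For different $J$ these regions are disjoint when $t$ is small. By the maximality of $a'$, every term has $r_J\ge r^0_J$. By the maximality of $b'$, the terms with $r_J=r_J^0$ have $|\alpha_J|\le|\alpha^0_J|$. So, uniformly on $\mathcal R_J^\delta$,
$$D=y_J^{r_J^0}L^{|\alpha^0_J|}\big(D_\infty(y',s_{J^c},\tilde s)+o(1)\big),\qquad\tilde s=s_J/(\nu_J\cdot s_J).$$
The function $D_\infty$ is a homogeneous polynomial in $\tilde s$ and a polynomial in $s_{J^c}$. Its coefficients are Laurent series in $y_{J^c}$ that are not all zero, so $D_\infty\not\equiv0$.

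The variable $\tilde s$ runs over the simplex $\nu_J\cdot\tilde s=1$. In the variables $(y',s_{J^c},\tilde s)$, the Leray measure is $L^{|J|-1}(1+o(1))$ times a fixed multiple of Lebesgue measure. Letting first $t\to0$ and then $\delta\to0$ proves (1) and (2).

For (3), let $\mathsf r=y^{\bar r}\cdot\text{unit}$. Then $\log\mathsf r/\log t\to\bar r_J\cdot\tilde s$ uniformly on $\mathcal R_J^\delta$. The level set at $\beta$ of this affine function is null in the simplex, unless $\beta$ is one of the numbers $\bar r_j/\nu_j$. ∎

## 7. Proofs of the main results on asymptotics

Distinct triples with positive value in (1.3) define distinct rational functions of $\gamma$. After excluding finitely many $\gamma$, we may thus assume that the maximizing triple $(m,u,v)$ is unique. Put $c_0=\frac12\min_{i\ne m}(a-a_i)>0$, and take $\chi$ subanalytic. Until the end of Section 7.2, $V$ is as in Section 6.

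### 7.1. Reduction to a surface

Let $z$ be as in (5.1). Along with $G_z$ we treat the positive measure $G_+=(|h|+t)^{-1}dk$, to which (5.1) and (5.2) apply in the same way.

In each chart let $J$ be the set of faces that give the triple $(m,u,v)$. For rational $\eta>0$, let $G_z^\eta$ and $G_+^\eta$ be obtained by restricting the chart integrals to
$$Y^\eta=\{t^{1+\eta'}\le y^\nu\le t^{1-\eta'},\quad y_j\ge t^{\eta'}\text{ for }j\notin J\},\qquad\eta'=\eta/C_2,$$
where $C_2$ is a large integer. Let $X^\eta$ be the union of the sets $\Phi(Y^\eta)$.

The measures $G_z-G_z^\eta$ and $G_+-G_+^\eta$ are negligible. Indeed, in (5.2) we have $B_i\le t^{-a+2c_0}$ for $i\ne m$, while
$$B_m=\frac{(\bar y^\nu)^{\theta-a}}{(\bar y^\nu+t)^\theta}\prod_{j\notin J}\bar y_j^{\,\delta_j},\qquad\delta_j>0,\quad 0<a<\theta .$$
This is $O(t^{-a+c})$ on every box that is not contained in $Y^\eta$.

On $Y^\eta$ we have $\prod_{j\in J}y_j^{\nu_j}\le t^{1-C\eta'}$. By Lemma 4.2 and (5.3), the set $X^\eta$ with either measure is $\eta$-admissible if $C_2$ is large.

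Fix a small rational $\eta_0$ and a rational $\beta_0\in(\beta+c_0/3,\beta+c_0/2)$. For $|I|=m$, consider the fibres of $X^{\eta_0}$ under $p_I$. Let $\mathcal B_I$ be the set of base points whose fibre has a projection on some coordinate axis containing an interval of length $t^{\beta_0}$. This set is empty if $m=d$. Otherwise, by Fubini's theorem,
$$|\mathcal B_I|\lesssim t^{-\beta_0}A_{m+1}(X^{\eta_0})\lesssim t^{u+c_0/2}.$$
By (N1) we may discard the points $k$ such that $p_Ik\in\mathcal B_I$ for all $I$.

Assign each remaining point to the first $I$ with $p_Ik\notin\mathcal B_I$. Decompose the points assigned to $I$ into cells, with the variables $(t,p_Ik)$ placed first. The fibres of these cells are connected, so they have diameter $O(t^{\beta_0})$. By definable choice, there is a subanalytic map $\rho$ that sends each such fibre to one of its points. Its image $S\subset X^{\eta_0}$ has dimension at most $m$. Let $S^1,\dots,S^p$ be the sheets of $S$.

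For $\eta\le\eta_0$ put $\sigma_z^\eta=\rho_*G_z^\eta$ and $\sigma_+=\rho_*G_+^{\eta_0}$. By (N3), the measures $G_z-\sigma_z^\eta$ and $G_+-\sigma_+$ are negligible.

These measures have densities $D_z^\eta$ and $D_+$, provided that $z$ depends subanalytically on $t$. Indeed, the set where $\rho\circ\Phi$ has rank $<m$ is mapped into a set of dimension $<m$. Elsewhere the coarea formula expresses the density as a parametric integral of a subanalytic function, and such integrals are constructible [CLR].

Use (6.2) for an upper bound. For a lower bound, use positivity and (6.3) on each single sheet. This gives
$$[\![T[G_+]]\!]+o(t^{-a})\asymp\int_S|D_+|^\theta .$$
By Section 5.1 and (5.4), $t^{-a}\lesssim[\![T[G_+]]\!]\lesssim L^{d+1}t^{-a}$. Lemma 6.2(1) therefore provides $b\ge0$ such that
$$[\![T[G_+]]\!]\asymp\int_S|D_+|^\theta\asymp\mathcal N(t)=t^{-a}L^b.\tag{7.1}$$
The exponent $b$ does not depend on $V$.

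We now exclude those $\gamma$ for which $\beta$ is exceptional in Lemma 6.2(3), applied to $D_+$ and the functions $\mathsf r=\operatorname{dist}(\cdot,S^i)$. The objects $\eta_0$, $\beta_0$, $S$ and $D_+$ can be kept fixed while $\gamma$ varies in a small interval, and $\beta$ is strictly monotone in $\gamma$. So the excluded values are locally finite in the set where $a>0$ and the maximizing triple is unique. This set is a finite union of intervals. Together with the finitely many values excluded before, the excluded values form $\mathcal E$.

### 7.2. Existence of the limits

Choose rational numbers $\beta_\pm$ with $C_1\eta\le\pm(\beta_\pm-\beta)\le2C_1\eta$, and put
$$Z=\{k\in S:\ t^{\beta_+}<\operatorname{dist}(k,S^i)<t^{\beta_-}\text{ for some }i\}.$$
Since $\gamma\notin\mathcal E$,
$$\varepsilon(\eta):=\limsup_{t\downarrow0}\ \mathcal N^{-1}\int_Z|D_+|^\theta\longrightarrow0\qquad\text{as }\eta\downarrow0 .$$

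We treat positive energies; negative ones are handled in the same way. Let $z=st+it^M$ with $s\in[1,2]$. By disintegration, for almost every $k\in S$ there is a positive matrix measure $\mathsf m_k$ such that
$$D_z^\eta(k)=\int\frac{d\mathsf m_k(\lambda)}{\lambda-z},\qquad\int\frac{d\mathsf m_k(\lambda)}{|\lambda|+t}\le D_+(k).$$
The part $|\lambda|>4t$ contributes $O(|D_+(k)|)$. To the rest we apply the weak $L^1$ bound for Cauchy transforms. Since $\theta<1$, this gives
$$\int_1^2|D_z^\eta(k)|^\theta ds\lesssim|D_+(k)|^\theta,$$
with a constant independent of $\eta$.

For each $s$, by Lemma 6.2(1), the integrals of $|D^\eta_z|^\theta/\mathcal N$ over $S$ and over $Z$ have limits in $[0,\infty]$. By Fatou's lemma we can fix $s=s(\eta)\in[1,2]$ such that
$$\int_S|D_z^\eta|^\theta=O(\mathcal N),\qquad\lim_{t\downarrow0}\ \mathcal N^{-1}\int_Z|D_z^\eta|^\theta\lesssim\varepsilon(\eta).\tag{7.2}$$

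We now merge the sheets that are close to each other. For $k\in S\setminus Z$ lying on a sheet, let $i$ be the least index with $\operatorname{dist}(k,S^i)\le t^{\beta_+}$. Move $k$, subanalytically, to a point of $S^i$ at distance at most $2t^{\beta_+}$. By the definition of $Z$, points sent to different sheets end up at distance $\gtrsim t^{\beta_-}\ge\ell/\epsilon$.

Let $\sigma'$ be the image of the corresponding part of $\sigma_z^\eta$. It has a density $D'$. It is carried by a subanalytic set $X'\subset X^{\eta_0}$ that lies within distance $\ell$ of $X^\eta$. Hence $A_m(X')\lesssim\ell^m\operatorname{cov}(X^\eta,\ell)\lesssim t^{u-\eta}$, and $(X',\sigma')$ is $\eta$-admissible. The same argument applies before the move, so the move is negligible by (N3). With (3.1), we conclude that
$$K(st+i0)=T[\sigma']+T[1_Z\sigma_z^\eta]+\text{negligible}.\tag{7.3}$$

By (6.2), used with $\eta_0$, and by (7.2),
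$$\limsup_{t\downarrow0}\ \mathcal N^{-1}[\![T[1_Z\sigma_z^\eta]]\!]\lesssim\varepsilon(\eta),\qquad[\![T[\sigma']]\!]=O(\mathcal N).$$
Then (6.3) for $[\![\cdot]\!]$ gives $\int|D'|^\theta=O(\mathcal N)$. Let $\mathcal F=\mathcal F_\pm$. By (6.3) and Lemma 6.2, there is $c_\eta\geq0$ such that
$$\mathcal F(gT[\sigma'])/\mathcal N(st)\to g^\theta c_\eta\qquad\text{for all }g>0 .$$

By (3.3) and (7.3), all limit points of $\mathcal F(gK(t+i0))/\mathcal N(t)$ lie between the two numbers
$$(1+\delta)^{\pm\theta}g^\theta c_\eta\pm C_{\delta,g}\,\varepsilon(\eta).$$
In particular these limit points are finite, and $c_\eta$ is bounded. Let $\eta\to0$ along a sequence on which $c_\eta$ converges, and then let $\delta\to0$. We conclude that
$$\lim_{t\downarrow0}\ \mathcal F(gK(t+i0))/\mathcal N(t)\quad\text{exists and is proportional to }g^\theta .\tag{7.4}$$

Finally, let $V$ satisfy only (1.4). Changing $V$ at finitely many points changes $\mathcal F_\pm$ by $O(1)$, and $\mathcal F_\pm$ is monotone in $V$. Outside a finite set, $V$ lies between $(1+\delta)^{-1}V_\delta$ and $(1+\delta)V_\delta$, for some $V_\delta$ as in Section 6. So (7.4) extends to $V$. In what follows we may assume $V\asymp\langle x\rangle^{-\gamma}$.

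### 7.3. The four constants

Since $0<a<1$, there are unique complex numbers $c_\pm$ such that
$$\xi_\pm(-t)/\mathcal N(t)\to\operatorname{Im}c_\pm,\qquad\xi_\pm(t)/\mathcal N(t)\to\operatorname{Im}(e^{i\pi a}c_\pm).$$

*They are not both zero.* Otherwise (3.4) gives $[\![\operatorname{Im}K(it)]\!]=o(\mathcal N(t))$. But $G_+\lesssim\sum_j\operatorname{Im}G_{i2^jt}$, the sum being over $j\ge0$ with $2^jt\le\frac12$. Since $a>0$, summing would give $[\![T[G_+]]\!]=o(\mathcal N(t))$. This contradicts (7.1).

*They satisfy $c_-=e^{-i\pi\theta}c_+$.* The eigenvalues $\zeta_j$ of $K(it)$ lie in the open upper half-plane. Hence
$$\Xi_t(g)=\mathcal N(t)^{-1}\sum_j\log(1+g\zeta_j)$$
is holomorphic for $\operatorname{Im}g<0$, and continuous up to the real axis. For real $g$, it is $\mathcal N(t)^{-1}$ times the Cauchy transform at $it$ of $\xi(\cdot\,;H_0+gV,H_0)$. By (7.4) and dominated convergence,
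$$\Xi_t(\pm g)\to\pi e^{i\pi a/2}c_\pm\,g^\theta,\qquad g>0.\tag{7.5}$$

Since $|D_{it}^{\eta_0}|\lesssim|D_+|$, estimate (6.2) gives $[\![gK(it)]\!]\lesssim g^\theta\mathcal N+t^{-a+c}$ for $0<g\le1$. For $g\le t$ we use instead $[\![gK(it)]\!]\lesssim g/t$. Therefore
$$\sum_j\log\big(1+s_j(K(it))\big)\le\int_0^1[\![gK(it)]\!]\,\frac{dg}g\lesssim\mathcal N(t).$$
So $\operatorname{Re}\Xi_t$ is bounded above on the lower unit half-disc, uniformly in $t$.

The functions $\exp\Xi_t(g)-\exp(\pi e^{i\pi a/2}c_+g^\theta)$ are thus holomorphic and uniformly bounded on the half-disc. By (7.5) they tend to $0$ on $(0,1)$. The logarithms of their moduli are subharmonic, so they tend to $0$ in the interior. Their boundary values then tend to $0$ weakly. On $(-1,0)$ we have $g^\theta=e^{-i\pi\theta}|g|^\theta$, and comparison with (7.5) gives $c_-=e^{-i\pi\theta}c_+$.

Writing $c_+=\mathcal Ce^{i\pi\varphi}$ with $\mathcal C>0$ yields the four limits. The inequalities $\xi_-\le0\le\xi_+$ force $\varphi\in[0,\theta-a]$ modulo $2$. This proves Theorem 1.3. ∎

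*Proof of Corollary 1.4.* For small $t$ we have $(H_0+t)^{-1}\ge-C$, so $K(-t)\ge-CV$. Hence $\xi_+(-t)=n_-(1;K(-t))$ is bounded, and $\varphi=0$. In the gap, $-\xi_-(-t)$ differs by $O(1)$ from the number of eigenvalues of $H_-$ in $(-t_1,-t)$ [Ya]. ∎
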